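\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}

\begin{document}

\title{Instantons and definite intersection forms with\\ local coefficients: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\o yshov showed that if a homology sphere bounds a smooth $4$--manifold with a non-standard definite intersection form with local coefficients, then this is detected by mod~$2$ instanton Floer cohomology. He assumed that there is no twisted $4$--torsion and that $\tau+b^+\le2$, where $\tau$ is the $2$--rank of the torsion in $H_1$. We prove that the bound $2$ can be replaced by $3$ but not by $4$, and that no bound on $b^+$ is needed when $\tau=0$. For any given value of $\tau+b^+$ there are only finitely many exceptional forms, up to diagonal summands.
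\end{abstract}

\section{Introduction}

By Donaldson's theorem \cite{D1,D2}, a negative definite form can be the intersection form of a closed smooth $4$--manifold only if it is \emph{standard}, that is, diagonal over $\Z$. Fr\o yshov \cite{Fr12} found a counterpart for local coefficients, and for manifolds with boundary, by counting $\SO(3)$--instantons with stabilizer $\Z/2$. His theorem applies to manifolds with small homology, and he left open whether this restriction is needed. We determine the best possible bound, and we describe what remains true beyond it.

Let $X$ be a compact, connected, oriented smooth $4$--manifold bounded by an integral homology sphere $Y$, and let $\ell\to X$ be a non-trivial bundle of infinite cyclic groups. The cup product gives a unimodular form $Q_{X,\ell}$ on $H^2(X;\ell)/\text{torsion}$. We write $b^+(X)$ for the positive index of the ordinary intersection form, and
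\[\tau(X):=\dim H_1(X;\Z/2)-b_1(X).\]
Thus $\tau(X)=0$ if and only if $H_1(X;\Z)$ has no $2$--torsion. Let $(\CF^*(Y),d)$ be the instanton Floer cochain complex with coefficients in $\Z/2$, see \cite{Floer,D5}. The isolated trajectories that end at the trivial connection define a map $\delta:\CF^4(Y)\to\Z/2$ with $\delta d=0$, see \cite{Fr02}. It induces
\[\delta_0:\HF^4(Y;\Z/2)\to\Z/2.\]
The main theorem of \cite{Fr12} is the following statement with \eqref{eq:range} replaced by $\tau(X)+b^+(X)\le2$.

\begin{thm}\label{thm:main}
Let $X,Y,\ell$ be as above. Suppose that $Q_{X,\ell}$ is negative definite and not standard, and that $H^2(X;\ell)$ has no element of order $4$. If
\begin{equation}\label{eq:range}
\tau(X)=0\qquad\text{or}\qquad\tau(X)+b^+(X)\le3,
\end{equation}
then $\delta_0:\HF^4(Y;\Z/2)\to\Z/2$ is non-zero.
\end{thm}

We deduce this from a result which holds for all values of $\tau$ and $b^+$. By a \emph{lattice} we mean a positive definite unimodular lattice, and the \emph{norm} of a vector $v$ is $|v|^2$. The \emph{reduced part} of a lattice $\Lambda$ is the orthogonal complement of the vectors of norm $1$. A non-zero $v\in\Lambda$ is \emph{relevant} (in the sense of Voronoi) if $\pm v$ are the only shortest vectors in $v+2\Lambda$. Every non-standard lattice has a relevant vector whose norm is at least $2$ and not divisible by $4$, see Lemma~\ref{lem:relevant}. When $Q_{X,\ell}$ is negative definite, $\Lambda(X,\ell)$ denotes the lattice defined by $-Q_{X,\ell}$.

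\begin{thm}\label{thm:general}
Let $X,Y,\ell$ be as above. Suppose that $Q_{X,\ell}$ is negative definite, that $H^2(X;\ell)$ has no element of order $4$, and that $\delta_0=0$. Set $m:=\tau(X)+b^+(X)$.
\begin{description}
\item[(i)] If $\Lambda(X,\ell)$ has a relevant vector of norm $k\ge2$ with $k\not\equiv0\bmod4$, then $m\ge2k-1$. If moreover $k\le3$, then $m\ge2k$.
\item[(ii)] The rank of the reduced part of $\Lambda(X,\ell)$ is bounded by a constant which depends only on $m$.
\item[(iii)] If $X$ has a connected infinite cyclic covering $X_\infty$ with $H_1(X_\infty;\Z/2)$ finite, then $Q_{X,\ell}$ is standard.
\end{description}
\end{thm}

\begin{cor}\label{cor:finite}
For every $m$ there is a finite set $\mathcal E_m$ of lattices with the following property. Theorem~\ref{thm:main} holds with \eqref{eq:range} replaced by $\tau(X)+b^+(X)\le m$, provided the reduced part of $\Lambda(X,\ell)$ is not isomorphic to a member of $\mathcal E_m$. For $m\le5$ one can take $\mathcal E_m$ to consist of even lattices.
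\end{cor}

\begin{proof}
There are finitely many lattices of each rank, so the first claim follows from (ii). If $m\le5$ then (i) excludes relevant vectors of odd norm in the reduced part, and a lattice is generated by its relevant vectors.
\end{proof}

We next give examples which show that these results are sharp. Let $\epsilon_1,\dots,\epsilon_{4k}$ be orthonormal, and let $\Gamma_{4k}$ be the lattice generated by the vectors $\epsilon_i\pm\epsilon_j$ and $v=\frac12\sum\epsilon_i$. Then $\Gamma_8=E_8$. The vector $v$ has norm $k$ and is relevant. Indeed, a shortest vector $v-2x$ in its coset has all coordinates $\pm\frac12$, so $x$ has coordinates in $\{0,\frac12\}$ and equals $0$ or $v$.

\begin{prop}\label{prop:examples}
There are closed, connected, oriented smooth $4$--manifolds $V$, with non-trivial $\ell\to V$ and no element of order $4$ in $H^2(V;\ell)$, which realize the following data.
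\begin{description}
\item[(i)] $Q_{V,\ell}=-\Gamma_{4k}$, $\tau(V)=1$ and $b^+(V)=2k-1$, for any $k\ge2$.
\item[(ii)] $Q_{V,\ell}=-E_8$, with any prescribed $\tau(V)\ge1$ and $b^+(V)\ge3$.
\end{description}
\end{prop}

\begin{proof}
(i) Let $R$ be the double cover of $\CP^1\times\CP^1$ branched along a smooth curve of bidegree $(2,2k)$. One projection $f:R\to\CP^1$ has general fibre $F$ of genus $k-1$, on which the covering involution has $2k$ fixed points. The other projection is a ruling with fibre $C$ and with $4k$ singular fibres, each a pair of $(-1)$--spheres. So $R$ is simply connected, $b_2(R)=4k+2$, and $C$ is a primitive class.

Choose a component $E_i$ of each singular fibre. Then $E_i\cdot F=1$ and $C\cdot F=2$, so the classes $\epsilon_i=E_i-\frac12C$ are orthogonal to $F$ and satisfy $\epsilon_i\cdot\epsilon_j=-\delta_{ij}$. The unimodular form $F^\perp/\Z F$ has rank $4k$ and contains all $\epsilon_i\pm\epsilon_j$. It does not contain $\epsilon_1$: if $\epsilon_1+rF$ were integral, pairing with $E_2$ would give $r\in\Z$, and $C$ would be divisible by $2$. Hence $F^\perp/\Z F=-\Gamma_{4k}$.

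Let $U$ be a small open disk of regular values of $f$, and set $R^\circ=R\setminus f^{-1}(U)$. Then $R^\circ$ carries all classes in $F^\perp$, has Euler characteristic $6k$, and is simply connected because $E_1$ meets $F$ once. Let $S$ be the pull-back of $f$ under the double cover of $\CP^1$ branched at two points of $U$. It is a union of two copies of $R^\circ$ and a collar, so it is simply connected with $\chi(S)=12k$. Compose the deck transformation of $S\to R$ with the covering involution of $R$. The resulting involution of $S$ interchanges the copies of $R^\circ$ and has $4k$ fixed points, all isolated.

Remove invariant balls around the fixed points and pass to the quotient. Its boundary consists of $4k$ copies of $\RP^3$. Gluing these in pairs by orientation-reversing diffeomorphisms gives a closed manifold $V$ with $\chi(V)=4k$, whose fundamental group is the product of $\Z/2$ and a free group of rank $2k$. Let $\ell$ be defined by the projection to $\Z/2$. A central element acts on $\ell$ by $-1$, so $H_1(V;\ell)$ is annihilated by $2$. Therefore $H^2(V;\ell)$ has no element of order $4$, and its rank is $\chi(V)=4k$. Since $V$ contains $R^\circ$, we get $Q_{V,\ell}=-\Gamma_{4k}$. Finally $b^+(V)=2k-1$ by \eqref{eq:Delta} below.

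(ii) Start from the case $k=2$. A connected sum with $T^2\times S^2$, equipped with a non-trivial bundle, raises $b^+$ by one. A connected sum with a rational homology $4$--sphere with $H_1=\Z/2$, equipped with the trivial bundle, raises $\tau$ by one. Each operation preserves the twisted form and adds a summand $\Z/2$ to the torsion of $H_1(V;\ell)$.
\end{proof}

\noindent{\bf Remarks.} {\bf(i)} Removing a ball from $V$ gives $Y=S^3$, for which $\delta_0=0$. So in \eqref{eq:range} one can replace neither $3$ by $4$ nor $\tau=0$ by $\tau\le1$. The bound in Theorem~\ref{thm:general}(i) is attained for $k=2,3$, and for the other $k$ it is within $1$ of the best possible. The bound $m\le5$ in Corollary~\ref{cor:finite} is also optimal.

{\bf(ii)} Two questions are not settled here. We have not removed the hypothesis on elements of order $4$. And for the pairs with $b^+\le2$ and $\tau+b^+\ge4$, which are the only ones covered by neither Theorem~\ref{thm:main} nor Proposition~\ref{prop:examples}, we do not know whether exceptional forms occur.

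{\bf(iii)} For $k=2$ the manifold $S$ is a K3 surface with a Nikulin involution. That such an involution interchanges two copies of $-E_8$ is well known, see \cite{Morrison}.

\medskip
For closed manifolds, Nakamura \cite{Nak} proved by means of $\mathrm{Pin}^-(2)$--monopoles that a definite $Q_{V,\ell}$ is standard whenever $w_1(\ell)^2$ lifts to a torsion class in $H^2(V;\ell)$. This contains the case $Y=S^3$, $\tau=0$ of Theorem~\ref{thm:main}, even in the presence of elements of order $4$. Konno, Miyazawa and Taniguchi \cite{KMT} proved related inequalities for manifolds with boundary; these concern Seiberg--Witten invariants of the boundary rather than $\delta_0$. For untwisted forms, mod~$2$ instanton homology has been developed further by Scaduto \cite{Sc} and Fr\o yshov \cite{Fr23}.

Our proof builds on the count of twisted reducibles in \cite{Fr12}. That count is inconclusive for $E_8$ when $\tau+b^+=3$, because the contributions of the fifteen non-trivial coefficient bundles may cancel. We show that in this case, and also when $\tau=0$, there are cyclic coverings of large degree with the same value of $\tau+b^+$. Their lattices have large reduced part, and a finer count on such a covering gives a contradiction. Cyclic coverings were used together with Donaldson's theorem by Friedl, Hambleton, Melvin and Teichner \cite{FHMT}. The use of surfaces to distinguish the shortest vectors in a coset is taken from the untwisted theory \cite{Fr04,Sc}, and the use of a blow-up to exclude flat connections is due to Morgan and Mrowka \cite{MM}.

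Section~\ref{sec:top} contains the algebraic topology. Section~\ref{sec:hol} constructs the sections by which moduli spaces are cut down. Section~\ref{sec:moduli} describes the moduli spaces, and Section~\ref{sec:count} proves a congruence for their twisted reducibles. Section~\ref{sec:lattices} concerns lattices. The theorems are proved in Section~\ref{sec:proofs}.

\section{Local coefficients and coverings}\label{sec:top}

From now on the boundary of $X$ may be any non-empty disjoint union of integral homology spheres $Y_1,\dots,Y_n$. Coning off each $Y_i$ gives a homology manifold $\hat X$ with the same homology and cohomology as $X$ in degrees at most $2$. Bundles of infinite cyclic groups are classified by $w_1$, and we write $\ell_a$ for the one with $w_1=a\in H^1(X;\Z/2)$. We denote by $b_j(X;\ell)$ the twisted Betti numbers, by $b^+(X;\ell)$ the positive index of $Q_{X,\ell}$, and by $T_\ell$ the torsion subgroup of $H^2(X;\ell)$. The group $T_\ell$ is isomorphic to the torsion subgroup of $H_1(X;\ell)$.

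For non-trivial $\ell$ one has, as in \cite[Section~1]{Fr12},
\begin{equation}\label{eq:Delta}
\Delta(X):=1-b_1(X)+b^+(X)=b^+(X;\ell)-b_1(X;\ell),
\end{equation}
both sides being $\frac12(\chi(\hat X)+\operatorname{sign}X)$. The signature is independent of $\ell$ and multiplicative in finite cyclic coverings, as one sees by filling in each $Y_i$ with a smooth $4$--manifold. So $\Delta$ is multiplicative too. Set $b(X):=\dim H^1(X;\Z/2)$. Then
\begin{equation}\label{eq:m}
m(X):=\tau(X)+b^+(X)=b(X)+\Delta(X)-1.
\end{equation}
Since $H_0(X;\ell)=\Z/2$, the Bockstein sequence gives an exact sequence
\begin{equation}\label{eq:bock}
0\to H_1(X;\ell)\otimes\Z/2\to H_1(X;\Z/2)\to\Z/2\to0.
\end{equation}

The following hypothesis on $(X,\ell)$ will be used repeatedly.
\begin{description}
\item[(H)] $\ell$ is non-trivial, $b^+(X;\ell)=0$, $T_\ell$ has no element of order $4$, and $\delta_0=0$ for every $Y_i$.
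\end{description}

\begin{lemma}\label{lem:surgery}
If $(X,\ell)$ satisfies {\rm(H)}, then there is a pair $(X',\ell')$ satisfying {\rm(H)}, with the same lattice, such that $m(X')=m(X)$ and $\Delta(X')=0$. If $\tau(X)=0$ then $\tau(X')=0$.
\end{lemma}

\begin{proof}
This is the reduction of \cite[Section~8.1]{Fr12}. Represent a basis of $H_1(X;\ell)/\text{torsion}$ by disjoint circles over which $\ell$ is trivialized, and do surgery on them. This preserves the twisted form and the torsion of $H_1(X;\ell)$, and makes $b_1(X';\ell')=0$. By \eqref{eq:bock} the circles are independent in $H_1(X;\Z/2)$. So each surgery lowers $b$ by one and raises $\Delta$ by one. If $\tau(X)=0$, the circles are part of a basis of the free module $H_1(X;\Z_{(2)})$, and therefore $\tau(X')=0$.
\end{proof}

\begin{lemma}\label{lem:cup}
Let $a\ne0$, and suppose that $b_1(X;\ell_a)=0$ and that $T_{\ell_a}$ has no element of order $4$. Then $x(x+a)\ne0$ for all $x\in H^1(X;\Z/2)$ other than $0$ and $a$.
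\end{lemma}

\begin{proof}
We have $H^1(X;\ell_a)=\Z/2$, so the Bockstein $\beta:H^1(X;\Z/2)\to H^2(X;\ell_a)$ has kernel of order at most $2$. The mod~$2$ reduction of $\beta x$ is $x^2+ax$, see \cite{Green}. If it vanishes then $\beta x=2y$ with $4y=0$, hence $\beta x=0$. So $x^2+ax=0$ has no solutions besides $0$ and $a$.
\end{proof}

A primitive class $\phi\in H^1(X;\Z)$ defines connected cyclic coverings $X_r$ of degree $r$, $1\le r\le\infty$. The group $I:=H_1(X_\infty;\Z/2)$ is a finitely generated module over $(\Z/2)[t,t^{-1}]$, and the Wang sequence \cite{Milnor} gives
\begin{equation}\label{eq:wang}
b(X_r)=1+\dim I/(t^r-1)I\qquad(r<\infty).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\bar\phi$ be the mod~$2$ reduction of $\phi$. If $\bar\phi x\ne0$ for all $x\in H^1(X;\Z/2)$ other than $0$ and $\bar\phi$, then $I$ is finite.
\end{lemma}

\begin{proof}
The Gysin sequence of $X_2\to X$ shows that $b(X_2)\le b(X)$. By \eqref{eq:wang}, $\dim I/(t-1)^2I\le\dim I/(t-1)I$. As the ring is a principal ideal domain, $I$ has no free summand and is finite.
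\end{proof}

\begin{lemma}\label{lem:covers}
Suppose that $(X,\ell)$ satisfies {\rm(H)}, that $\Lambda(X,\ell)$ is not standard, and that $I$ is finite. Let $p$ be a sufficiently large prime and $\pi:X_p\to X$ the covering. Then $(X_p,\pi^*\ell)$ satisfies {\rm(H)}, $m(X_p)=m(X)$, and the reduced part of $\Lambda(X_p,\pi^*\ell)$ has rank at least $p-1$.
\end{lemma}

\begin{proof}
Let $p$ be odd and prime to the order of $t$ on $I$. The boundary of $X_p$ consists of $p$ copies of $\partial X$, and $\pi^*\ell$ is non-trivial. Since $1+t+\dots+t^{p-1}$ is invertible on $I$, \eqref{eq:wang} gives $b(X_p)=b(X)$. By transfer, $H_1(X;\ell)\otimes\Z_{(2)}$ is a direct summand of $H_1(X_p;\pi^*\ell)\otimes\Z_{(2)}$. By \eqref{eq:bock} the complementary summand vanishes mod~$2$, so it is zero. Thus $T_{\pi^*\ell}$ has no element of order $4$, and $b_1(X_p;\pi^*\ell)=b_1(X;\ell)=-\Delta(X)$. Now \eqref{eq:Delta} yields
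\[0\le b^+(X_p;\pi^*\ell)=(p-1)\Delta(X)\le0.\]
This proves (H). It also shows that $\Delta(X)=\Delta(X_p)=0$, whence $m(X_p)=m(X)$.

Let $r$ be the rank of $\Lambda(X,\ell)$. Then $\Lambda(X_p,\pi^*\ell)$ has rank $pr$, and the sublattice fixed by a generating deck transformation $g$ has rank $r$. Suppose that the reduced part has rank less than $p-1$. Then $g$ acts trivially on it. On the diagonal part $g$ permutes the pairs $\pm e$ of unit vectors, and if it fixes a pair then it fixes $e$. Comparing ranks, we see that there are exactly $r$ orbits of length $p$. Choose unit vectors $e_1,\dots,e_r$ representing these orbits. Their transfers to $\Lambda(X,\ell)$ satisfy
\[(\pi_!e_i,\pi_!e_j)=\Big(e_i,\sum_{h=0}^{p-1}g^he_j\Big)=\delta_{ij}.\]
So $\Lambda(X,\ell)$ is standard, a contradiction.
\end{proof}

Let $q:\check X\to X$ be the covering with group $H_1(X;\Z/2)$. Every $\ell$ becomes trivial over $\check X$, and we fix trivializations. For $c\in H^2(X;\ell)$ and $S\in H_2(\check X;\Z)$ we write $\la c,S\ra$ for the integer $\la q^*c,S\ra$, and similarly for mod~$2$ classes. For $\Lambda=\Lambda(X,\ell)$ set
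\[D(X,\ell):=\{c\in\Lambda/2\Lambda:\ \la c,S\ra\equiv0\bmod2\text{ for all }S\in H_2(\check X;\Z)\}.\]

\begin{lemma}\label{lem:D}
$\dim D(X,\ell)\le2^{b+1}b$, where $b=b(X)$.
\end{lemma}

\begin{proof}
Since $H^2(X;\ell)\otimes\Z/2$ embeds in $H^2(X;\Z/2)$, it suffices to bound the space of mod~$2$ classes whose pull-back vanishes on $H_2(\check X;\Z)$. Factor $q$ into $b$ double coverings. By the Gysin sequence, a double covering $Z'\to Z$ has $b(Z')\le2b(Z)$, and the kernel of $H^2(Z;\Z/2)\to H^2(Z';\Z/2)$ has dimension at most $b(Z)$. So $q^*$ has kernel of dimension at most $2^bb$ in degree $2$. The classes on $\check X$ which vanish on integral cycles form $\operatorname{Ext}(H_1(\check X;\Z),\Z/2)$, whose dimension is at most $b(\check X)\le2^bb$.
\end{proof}

\section{Holonomy and determinant lines}\label{sec:hol}

Let $E\to X$ be an oriented Euclidean $3$--plane bundle. Let $\cA$ be the space of $L^6_1$ connections in $E$ and $\cG$ the group of all $L^6_2$ automorphisms. For an automorphism $u$, let $\eta(u)\in H^1(X;\Z/2)$ be the obstruction to lifting $u$ to a section of the associated bundle of groups $\SU(2)$.

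A connection is \emph{reducible} if it preserves a line bundle $\lambda\subset E$. If the connection is not flat then $\lambda$ is unique. It is then called \emph{Abelian} if $\lambda$ is trivial, and \emph{twisted reducible} otherwise. Let $a=w_1(\lambda)$ and $L=\lambda^\perp$. The bundle $L$ is classified by its twisted Euler class $c\in H^2(X;\ell_a)$, and
\[w_2(E)=[c]_2+a^2,\]
where $[c]_2$ is the mod~$2$ reduction, see \cite[Sections~2 and~4]{Fr12}. The stabilizer of a twisted reducible is generated by the automorphism $u_\lambda$ which equals $1$ on $\lambda$ and $-1$ on $L$. The lifts of $u_\lambda$ to $\SU(2)$ are the unit vectors of $\lambda$, viewed as imaginary quaternions. Hence
\begin{equation}\label{eq:eta}
\eta(u_\lambda)=a.
\end{equation}

For $\gamma\in H_1(X;\Z/2)$ define a character of $\cG$ by $\chi_\gamma(u)=(-1)^{\la\eta(u),\gamma\ra}$. It gives a real line bundle $\Theta_\gamma$ over the space of irreducible orbits. These are the line bundles of \cite[Section~3]{Fr12}. We need sections of them which are insensitive to bubbling, and we obtain these by averaging holonomy, as one does for holonomy perturbations (compare \cite{Kr}).

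\begin{lemma}\label{lem:wilson}
There is a separable Banach space $\cW_\gamma$, parametrizing a smooth linear family of functions $f:\cA\to\R$, with the following properties.
\begin{description}
\item[(i)] $f(uA)=\chi_\gamma(u)f(A)$ for all $u\in\cG$.
\item[(ii)] Let $A_\nu,A\in\cA$. Suppose that there are automorphisms $u_\nu$ of $E$ over the complement of a finite set such that $u_\nu A_\nu\to A$ locally uniformly there. Then $|f(A_\nu)|\to|f(A)|$.
\item[(iii)] If $f(A)=0$ for all $f\in\cW_\gamma$, then $A$ preserves a line bundle $\lambda$ with $\la w_1(\lambda),\gamma\ra=1$.
\end{description}
\end{lemma}

\begin{proof}
Take an embedded $S^1\times D^3$ in the interior of $X$ whose core represents $\gamma$, and trivialize $E$ over it. Connections then lift to $\SU(2)$ over this set. Let $f(A)$ be the mean over $y\in D^3$ of the trace of the $\SU(2)$--holonomy around $S^1\times\{y\}$. Call such functions \emph{basic}. They satisfy (i). They are smooth, and each derivative is bounded on $\cA$, because $L^6_1\subset C^0$ and parallel transport is unitary.

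In the situation of (ii), $\eta(u_\nu)$ is still a class in $H^1(X;\Z/2)$. Almost all the loops $S^1\times\{y\}$ avoid the finite set. So $\chi_\gamma(u_\nu)f(A_\nu)\to f(A)$ by dominated convergence.

Suppose that all basic functions vanish at $A$. Using thin solid tori, we see that the holonomy around any based loop in the class $\gamma$ lifts to an imaginary quaternion. Let $h$ be one such lift. Let $K\subset\mathbb H$ be the real span of the lifts of the holonomies around based loops which are zero in $H_1(X;\Z/2)$. Then $K$ is a subalgebra, it is normalized by the holonomy group, and it is orthogonal to $h$. So $K\ne\mathbb H$. If $K\cong\mathbb C$, its imaginary line is preserved by the holonomy group and reversed by $h$. If $K=\R$, the holonomy group is an elementary Abelian $2$--group. It is then diagonal in some orthonormal basis, and $h$ reverses one of the axes. In both cases we obtain a line bundle as in (iii).

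Since $\cA$ is second countable, some sequence $f_1,f_2,\dots$ of basic functions has the same common zero set as the family of all of them. Rescale $f_i$ so that it and its first $i$ derivatives are bounded by $1$. Let $\cW_\gamma$ be the space of absolutely summable sequences $(r_i)$, with associated functions $\sum r_if_i$. Then (i)--(iii) hold.
\end{proof}

Now let $S\in H_2(\check X;\Z)$ satisfy $\la w_2(E),S\ra=0$. Represent $S$ by a map from a closed, connected, oriented surface $\Sigma$, such that its projection $\iota:\Sigma\to X$ is a generic immersion into the interior. Let $Z$ be a compact regular neighbourhood of $\iota(\Sigma)$. Let $\cG_Z$ be the group of automorphisms $u$ of $E|_Z$ with $\iota^*\eta(u)=0$. Since $\iota^*$ vanishes on $H^1(X;\Z/2)$, this group contains the restriction of every automorphism defined over $X$, or over the complement of a finite subset of $X\setminus Z$.

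\begin{lemma}\label{lem:det}
There is a $\cG_Z$--equivariant complex line bundle $\cL_S$ over the space of connections in $E|_Z$ with the following property. If $A\in\cA$ preserves a splitting $\lambda\oplus L$ with Euler class $c$, then $u_\lambda$ acts on the fibre over $A|_Z$ by $(-1)^{\la c,S\ra/2}$.
\end{lemma}

\begin{proof}
This is the usual construction, see \cite[Section~5.2]{DK} and compare \cite[Section~2]{Fr23}. Lift $\iota^*E$ to an $\SU(2)$--bundle, choose a spin structure on $\Sigma$, and let $\cL_S$ be the determinant line of the coupled Dirac operators. An element of $\cG_Z$ has two lifts over $\Sigma$, which differ by sign. They act in the same way, because the index is zero. If $\la c,S\ra=2r$, the $\SU(2)$--bundle splits under $A$ into line bundles of degrees $r$ and $-r$. A lift of $u_\lambda$ acts on these by $i$ and $-i$. It therefore acts on the determinant line by $i^r(-i)^{-r}=(-1)^r$.
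\end{proof}

\section{Moduli spaces and twisted reducibles}\label{sec:moduli}

In this section and the next we assume $\Delta(X)=0$ and fix $w\in H^2(X;\Z/2)$. For non-zero $a\in H^1(X;\Z/2)$ and $j>0$ set
\[P_j(a):=\{c\in H^2(X;\ell_a):\ [c]_2+a^2=w,\ c^2=-j\}/\pm1\]
if $b^+(X;\ell_a)=0$, and $P_j(a):=\emptyset$ otherwise. Two such classes $c$ agree modulo torsion if and only if they differ by an element of $2T_{\ell_a}$, and $c$ never agrees with $-c$ modulo torsion. Hence
\begin{equation}\label{eq:card}
|P_j(a)|=|2T_{\ell_a}|\cdot|\bar P_j(a)|,
\end{equation}
where $\bar P_j(a)$ is the image of $P_j(a)$ modulo torsion. The factor $|2T_{\ell_a}|$ is odd exactly when $T_{\ell_a}$ has no element of order $4$.

We also fix $k$ such that $P_k(a)\ne\emptyset$ for some $a$, and we assume:
\begin{equation}\label{eq:noflat}
k\not\equiv0\bmod4,\quad\text{or $w$ is non-zero on an embedded $2$--sphere.}
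\end{equation}

Let $W$ be obtained from $X$ by attaching the cylinders $[0,\infty)\times Y_i$. Let $E\to W$ be the $\SO(3)$--bundle with $w_2(E)=w$, which is unique up to isomorphism \cite{DW}. As in \cite[Section~4]{Fr12}, choose a generic metric with cylindrical ends, so that no non-flat instanton of finite energy preserves a line bundle $\lambda$ with $b^+(X;\lambda)>0$.

We perturb the instanton equation over the ends by gradients of holonomy functions, see \cite[Section~5.5]{D5} and \cite[Section~3]{KM11}. We only use functions whose gradient vanishes at all reducible connections over $Y_i$; these suffice for transversality at irreducible connections. The perturbation is zero near $X$ and may depend on the first coordinate over $[0,1]\times Y_i$. Over $[1,\infty)\times Y_i$ it is a small generic perturbation, which we also use to define $\CF^*(Y_i)$. By a \emph{solution} we mean a solution of the perturbed equation which converges to a critical point on each end.

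For a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of critical points, let $M_{\alpha,d}$ be the moduli space of solutions with limits $\alpha$ and expected dimension $d$, modulo all automorphisms of $E$. Let $M^*_{\alpha,d}$ be its irreducible part. Write $\theta$ for the trivial connection, and also for the tuple $(\theta,\dots,\theta)$. Since $\Delta(X)=0$, the solutions with trivial limits and relative Pontryagin number $-j$ form the space $M_j:=M_{\theta,2j}$. The Pontryagin number is determined mod~$4$ by $w$, so only $j\equiv k\bmod4$ occurs. In particular, \eqref{eq:noflat} excludes flat connections with trivial limits.

\begin{prop}\label{prop:moduli}
For a generic perturbation the following hold.
\begin{description}
\item[(i)] A line bundle preserved by a solution over $X$ extends to one preserved over $W$.
\item[(ii)] If $w$ is non-zero on an embedded $2$--sphere, then an irreducible solution is irreducible over every non-empty connected open subset of $X$.
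\item[(iii)] Every irreducible solution is regular.
\item[(iv)] Every reducible solution lies in some $M_j$ with $j>0$. The twisted reducibles in $M_j$ correspond bijectively to the elements of $\coprod_{a\ne0}P_j(a)$. The Abelian ones form finitely many circles.
\end{description}
\end{prop}

\begin{proof}
We use two standard forms of unique continuation. First, a trajectory of the perturbed flow is determined by its value at one time \cite[Section~7.1]{KM07}. So an automorphism which preserves a solution over one slice of an end extends over that end, and this gives (i). Second, an unperturbed instanton over a connected manifold which is reducible over some open set is either flat or reducible, see \cite[Lemma~4.3.21]{DK} and \cite[Section~2]{KM95}. Together with (i) this gives (ii), since a flat bundle is trivial over a sphere.

Suppose that a solution is reducible over a slice of every end. Then it is reducible over all the ends, so it has trivial limits and solves the unperturbed equation. It is not flat, hence it is reducible. Therefore an irreducible solution is irreducible over every slice of some end. Varying the perturbation over $[0,1]\times Y_i$ now gives (iii) in the usual way.

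A reducible solution has trivial limits, solves the unperturbed equation, and is not flat. By the choice of metric, the line bundle it preserves has $b^+(X;\lambda)=0$. Conversely, if $b^+(X;\lambda)=0$, then for every $c$ the corresponding bundle $L$ has a connection with $L^2$ harmonic curvature, and this is an instanton. Up to gauge such connections form a torus of dimension $b_1(X;\lambda)$. By \eqref{eq:Delta} this is a point if $\lambda$ is non-trivial, and a circle if $\lambda$ is trivial. The Pontryagin number is $c^2$, and the automorphism $-1$ of $\lambda$ changes the sign of $c$. This gives (iv), as in \cite[Sections~4 and~6]{Fr12}.
\end{proof}

\begin{lemma}\label{lem:link}
A twisted reducible $[A]\in M_k$ has arbitrarily small compact neighbourhoods $B$ whose frontier $\partial B$ is a closed $(2k-1)$--dimensional submanifold of $M_k^*$, carrying a real line bundle $\xi$ with the following properties.
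\begin{description}
\item[(i)] $\la w_1(\xi)^{2k-1},[\partial B]\ra=1$.
\item[(ii)] An equivariant real vector bundle over the space of connections induces the bundle $\R^{r_+}\oplus\xi^{\oplus r_-}$ over $\partial B$, where $r_\pm$ is the dimension of the $(\pm1)$--eigenspace of $u_\lambda$ on the fibre over $A$.
\end{description}
\end{lemma}

\begin{proof}
The deformation complex at $A$ splits according to $E=\lambda\oplus L$. The first summand is acyclic, since $\lambda$ is non-trivial and $b_1(X;\lambda)=b^+(X;\lambda)=0$. So $u_\lambda$ acts by $-1$ on $H^1_A=\R^{2k+r}$ and on $H^2_A=\R^r$. A neighbourhood of $[A]$ is therefore modelled on $\psi^{-1}(0)/\pm1$, for a smooth odd map $\psi$ from a ball in $\R^{2k+r}$ to $\R^r$.

The zeros of $\psi$ other than the origin are irreducible, hence regular. Let $\epsilon$ be a small regular value of the norm on this zero set, and let $B$ be the part of norm at most $\epsilon$. Then $\partial B\subset\RP^{2k+r-1}$ is the transverse zero set of a section of $\xi^{\oplus r}$, where $\xi$ is the tautological line bundle. This gives (i). Part (ii) holds because the ball contracts equivariantly to $A$.
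\end{proof}

We call $\partial B$ the \emph{link} of $[A]$.

Finally we recall compactness and gluing, see \cite[Chapters~4 and~5]{D5} and \cite[Section~3]{KM11}. A sequence in $M_{\alpha,d}$ has a subsequence which converges to some $[A]\in M_{\beta,d'}$, modulo gauge and locally in $L^6_1$, away from $\nu\ge0$ points. Moreover
\begin{equation}\label{eq:loss}
d\ge d'+8\nu.
\end{equation}
If $d=d'$, the subsequence converges in $M_{\alpha,d}$. If $d=d'+1$, it converges to a pair consisting of $[A]$ and one isolated trajectory over some $\R\times Y_i$, from an irreducible $\beta_i$ to $\alpha_i$. (A factorization through $\theta$ lowers the dimension by at least $4$.) When $A$ is irreducible, each such pair can be glued.

\section{Counting twisted reducibles}\label{sec:count}

Let $\gamma_1,\dots,\gamma_N\in H_1(X;\Z/2)$ and $S_1,\dots,S_s\in H_2(\check X;\Z)$, where
\[N\ge2,\qquad N+2s=2k-1,\qquad\la w,S_j\ra=0\ \text{ for all }j.\]
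If $s>0$ we assume that $w$ is non-zero on an embedded $2$--sphere. Set
\[\cH:=\{a\in H^1(X;\Z/2):\ \la a,\gamma_i\ra=1\text{ for all }i\}.\]

\begin{prop}\label{prop:count}
Suppose that $\delta_0=0$ for every $Y_i$, and that $P_j(a)=\emptyset$ whenever $a\in\cH$ and $0<j<k$. Then the integer
\[\rho:=\sum_{a\in\cH}\ \sum_{\pm c\in P_k(a)}\ \prod_{j=1}^s\tfrac12|\la c,S_j\ra|\]
is even.
\end{prop}

The proof takes up the rest of this section.

\subsection{The cut-down moduli spaces}

Choose disjoint neighbourhoods $B$ of the twisted reducibles in $M_k$ as in Lemma~\ref{lem:link}. Represent the $S_j$ by surfaces in general position, with neighbourhoods $Z_j$ so thin that no point lies in three of them. Let $\sigma_j$ be a generic section of $\cL_{S_j}$ over the Banach manifold of irreducible connections in $E|_{Z_j}$ modulo $\cG_{Z_j}$, as in \cite[Section~5.2]{DK}. By Proposition~\ref{prop:moduli}(ii), $\sigma_j$ pulls back to every $M^*_{\alpha,d}$.

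Next choose generic $f_i\in\cW_{\gamma_i}$. By Lemma~\ref{lem:wilson}(iii) and Proposition~\ref{prop:moduli}(i), evaluation at a solution is a non-zero functional on $\cW_{\gamma_i}$, unless the solution is a twisted reducible with $\la w_1(\lambda),\gamma_i\ra=1$. By the Sard--Smale theorem we may therefore assume the following.
\begin{description}
\item[(a)] For each $J\subset\{1,\dots,s\}$, the section $(f_1,\dots,f_N,(\sigma_j)_{j\in J})$ is transverse to zero over every $M^*_{\alpha,d}$ and over every link.
\item[(b)] $f_1$ and $f_2$ have no common zero on any circle of Abelian solutions.
\item[(c)] If all $f_i$ vanish at a twisted reducible, then $w_1(\lambda)\in\cH$.
\end{description}

For $d=2k-1$ and $d=2k$, let $\hat M_{\alpha,d}\subset M^*_{\alpha,d}$ be the common zero set of all the $f_i$ and $\sigma_j$. In the case of $M_k$ we also remove the interiors of the sets $B$. Then $\hat M_{\alpha,d}$ is a manifold of dimension $d-2k+1$, and only $\hat M_{\theta,2k}$ can have boundary.

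Consider the link corresponding to $\pm c\in P_k(a)$. Over it, $\bigoplus\Theta_{\gamma_i}\oplus\bigoplus\cL_{S_j}$ is a sum of $2k-1$ real line bundles, each trivial or equal to $\xi$. By \eqref{eq:eta} and Lemma~\ref{lem:det}, there is no trivial summand exactly when $a\in\cH$ and all $\frac12\la c,S_j\ra$ are odd. By Lemma~\ref{lem:link}, this is exactly when the link contains an odd number of zeros. Hence
\begin{equation}\label{eq:boundary}
\#\partial\hat M_{\theta,2k}\equiv\rho\mod2.
\end{equation}

\subsection{Ends}

Take a sequence in $\hat M_{\alpha,d}$ with limit $[A]\in M_{\beta,d'}$ and $\nu$ bubble points as in \eqref{eq:loss}. By Lemma~\ref{lem:wilson}(ii) all $f_i$ vanish at $A$, wherever the bubble points lie.

Suppose that $A$ is reducible. By (b) and (c) it corresponds to an element of some $P_j(a)$ with $a\in\cH$, and $2j=d'\le d\le2k$. The hypothesis forces $j=k$, so $d=d'$ and the sequence converges to $[A]$ in $M_k$. This is impossible, since a neighbourhood of $[A]$ was removed.

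So $A$ is irreducible. At most $2\nu$ of the sets $Z_j$ contain a bubble point, and $\sigma_j(A)=0$ for all the others. By (a) and \eqref{eq:loss},
\[2k-1-4\nu\le d'\le d-8\nu\le2k-8\nu.\]
Therefore $\nu=0$ and $d'\ge2k-1$, and all the sections vanish at $A$.

It follows that each $\hat M_{\beta,2k-1}$ is finite. By gluing, the ends of $\hat M_{\alpha,2k}$ correspond bijectively to the following data: an index $i$, a point of $\hat M_{\beta,2k-1}$, where $\beta_i$ is irreducible and $\beta_h=\alpha_h$ for $h\ne i$, and an isolated trajectory from $\beta_i$ to $\alpha_i$.

Let $C_i:=\CF^*(Y_i)\oplus(\Z/2)\theta$. Define $\partial\theta=0$, and $\partial x=dx+\delta(x)\theta$ for $x\in\CF^*(Y_i)$, where $\delta$ is extended by zero to the other degrees. Give $C_1\otimes\dots\otimes C_n$ the tensor product differential, and set
\[z:=\sum_\beta\#\hat M_{\beta,2k-1}\cdot\beta_1\otimes\dots\otimes\beta_n.\]
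The coefficient of $\alpha_1\otimes\dots\otimes\alpha_n$ in $\partial z$ is the number of ends of $\hat M_{\alpha,2k}$. Mod~$2$ this equals the number of its boundary points. So \eqref{eq:boundary} gives
\[\partial z=\rho\cdot\theta\otimes\dots\otimes\theta.\]
Since $\delta_0=0$ for $Y_i$, there is a linear map $\varepsilon_i:\CF^*(Y_i)\to\Z/2$ with $\delta=\varepsilon_id$. Extend it to $C_i$ by $\varepsilon_i(\theta)=1$. Then $\varepsilon_i\partial=0$. Applying $\varepsilon_1\otimes\dots\otimes\varepsilon_n$ to the last equation shows that $\rho$ is even. This proves Proposition~\ref{prop:count}.\qed

\section{Three lemmas on lattices}\label{sec:lattices}

Let $\Lambda$ be a lattice with inner product $(\cdot,\cdot)$. Since $|v-2x|^2=|v|^2+4(|x|^2-(x,v))$, a non-zero $v$ is relevant if and only if
\begin{equation}\label{eq:rel}
(x,v)<|x|^2\quad\text{for all }x\in\Lambda\setminus\{0,v\}.
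\end{equation}
We say that pairwise orthogonal relevant vectors $v_1,\dots,v_s$ form a \emph{box} if the shortest vectors in $\sum v_i+2\Lambda$ are exactly the $2^s$ vectors $\sum\pm v_i$. A single relevant vector is a box. A box in an orthogonal summand of $\Lambda$ is a box in $\Lambda$.

\begin{lemma}\label{lem:relevant}
\begin{description}
\item[(i)] Every $x\in\Lambda$ is a sum of relevant vectors $x_h$ with $\sum|x_h|^2\le|x|^2$. Consequently, if $z\in\Lambda\otimes\R$ and $|(z,u)|\le\epsilon|u|^2$ for all relevant $u$, then the same holds for all $u\in\Lambda$.
\item[(ii)] Let $v_1,\dots,v_s$ be relevant. If no relevant vector has non-zero inner product with two of them, then they form a box.
\item[(iii)] If $\Lambda$ is not standard, it has a relevant vector of norm $k\ge2$ with $k\not\equiv0\bmod4$.
\end{description}
\end{lemma}

\begin{proof}
(i) If $x\ne0$ is not relevant, there is $y\ne0,x$ with $(y,x-y)\ge0$. Then $|y|^2+|x-y|^2\le|x|^2$, and we use induction on the norm.

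(ii) The hypothesis implies that the $v_i$ are pairwise orthogonal. Let $c=\sum v_i$. By \eqref{eq:rel}, a relevant $u$ satisfies $(u,c)\le|u|^2$, with equality only if $u$ is one of the $v_i$. By (i), $(x,c)\le|x|^2$ for all $x\in\Lambda$, with equality only if $x=\sum n_iv_i$ for integers $n_i$. Equality then reads $\sum(n_i^2-n_i)|v_i|^2=0$, so each $n_i$ is $0$ or $1$.

(iii) This is the choice made in \cite[Section~8]{Fr12}. We may replace $\Lambda$ by its reduced part. Choose $x,y$ with $(x,y)=1$. One of $x$, $y$, $x+y$ has norm not divisible by $4$. Let $v$ be a shortest vector with this property. Norms are constant mod~$4$ on $v+2\Lambda$, so $v$ is shortest in that coset. If $(u,v)=|u|^2$, then $v=u+(v-u)$ is an orthogonal sum. One summand has norm not divisible by $4$, so the other is zero. Thus $v$ is relevant.
\end{proof}

\begin{lemma}\label{lem:round}
Let $z\in\Lambda\otimes\R$ and $\epsilon\le\frac14$. Suppose that $(z,u)$ is within $\epsilon$ of an integer $n(u)$ for every relevant $u$. Then there is $y\in\Lambda$ with $(y,u)=n(u)$ for every relevant $u$.
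\end{lemma}

\begin{proof}
Consider the Delaunay cell decomposition of $\Lambda\otimes\R$. Its vertex set is $\Lambda$, and by Voronoi's theorem its edges are the segments from $x$ to $x+u$ with $u$ relevant \cite[Chapters~2 and~21]{CS}. A $2$--cell is a convex polygon whose only lattice points are its vertices, so it is a triangle or a parallelogram.

The function $n$ defines a translation-invariant integral $1$--cochain. Its sum around a parallelogram is zero. Its sum around a triangle is an integer of absolute value at most $\frac34$, hence also zero. So $n$ is the coboundary of a function $F:\Lambda\to\Z$ with $F(0)=0$. By translation invariance $F$ is additive, and by unimodularity $F=(y,\cdot)$ for some $y\in\Lambda$.
\end{proof}

\begin{lemma}\label{lem:box}
For all integers $b,d\ge1$ there is a constant $R(b,d)$ with the following property. Let $\Lambda$ be a lattice of rank greater than $R(b,d)$ without vectors of norm $1$, and let $D\subset\Lambda/2\Lambda$ be a subspace of dimension at most $d$. Then $\Lambda$ contains a box $v_1,\dots,v_s$ whose images in $(\Lambda/2\Lambda)/D$ are linearly independent, and such that
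\[\sum_{i=1}^s(|v_i|^2-1)\ge b.\]
\end{lemma}

\begin{proof}
We may assume that every relevant vector of norm greater than $b$ has its class in $D$, since otherwise we can take $s=1$. Each class contains at most two relevant vectors. So at most $\mu:=2^{d+1}$ relevant vectors have norm greater than $b$.

\medskip\noindent{\bf Step 1:} \emph{All relevant vectors have norm at most $K:=4^{\mu+1}b$.}

Suppose that $v$ is relevant with $|v|^2>K$. By Dirichlet's approximation theorem there is an integer $r$ with $1\le r\le4^\mu$ such that, for $z=rv/|v|^2$, the number $(z,u)$ is within $\frac14$ of an integer for every relevant $u$ of norm greater than $b$. By \eqref{eq:rel},
\[|(z,u)|\le\frac{r|u|^2}{|v|^2}\le\frac{|u|^2}{4b}\quad\text{for all }u\in\Lambda.\]
In particular $|(z,u)|\le\frac14$ for the remaining relevant $u$. Let $y$ be given by Lemma~\ref{lem:round}. Then $(y,v)=r$, so $y\ne0$. For relevant $u$, the integer $(y,u)$ is the one nearest to $(z,u)$, so
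\[|(y,u)|\le2|(z,u)|\le\tfrac12|u|^2.\]
By Lemma~\ref{lem:relevant}(i), the inequality $|(y,u)|\le\frac12|u|^2$ also holds for $u=y$, a contradiction.

\medskip\noindent{\bf Step 2:} \emph{There is $K'$, depending only on $K$, such that each relevant $v$ has non-zero inner product with at most $K'$ relevant vectors.}

All inner products of relevant vectors are integers in $[-K,K]$. Let $J=64K^4$. If there are sufficiently many relevant vectors not orthogonal to $v$, then by Ramsey's theorem there are distinct ones $x_1,\dots,x_J$ and integers $\alpha,\beta,\kappa$ with
\[|x_j|^2=\alpha,\qquad(x_i,x_j)=\beta\ \ (i\ne j),\qquad(x_j,v)=\kappa\ne0.\]
Let $z$ be the mean of the $x_j$. The Gram matrix of the vectors $x_j-z$ has entries $(\alpha-\beta)(\delta_{ij}-1/J)$, so its largest eigenvalue is $\alpha-\beta\le2K$. For relevant $u$ we obtain
\[\sum_{j=1}^J(x_j-z,u)^2\le2K^2.\]
Hence $(z,u)$ is within $\epsilon:=1/(4K)$ of one of the integers $(x_j,u)$. Let $y$ be given by Lemma~\ref{lem:round}. Then $(y,v)=\kappa$, so $y\ne0$. Since $(z,x_j)=\beta+(\alpha-\beta)/J$, we have $(y,x_j)=\beta$ for all $j$, and so $(y,z)=\beta$. Applying Lemma~\ref{lem:relevant}(i) to $z-y$ gives
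\[\big|\beta-|y|^2\big|=|(z-y,y)|\le\epsilon|y|^2.\]
Thus $|y|^2\le2K$, the right-hand side is less than $1$, and $|y|^2=\beta=(y,x_j)$. By \eqref{eq:rel}, $y=x_j$ for every $j$, which is absurd.

\medskip\noindent{\bf Step 3:} \emph{The constant $R(b,d)=d+bK'^2$ has the required property.}

We choose relevant vectors $v_1,\dots,v_b$ one at a time. Given $v_1,\dots,v_i$ with $i<b$, let $U$ be the set of relevant $u$ such that some relevant vector has non-zero inner product both with $u$ and with one of $v_1,\dots,v_i$. Then $U$ contains $v_1,\dots,v_i$ and has at most $iK'^2$ elements. So $U$ and $D$ do not span $\Lambda/2\Lambda$. The relevant vectors do span it, and we let $v_{i+1}$ be one whose class is outside the span of $U$ and $D$.

The resulting vectors are independent modulo $D$, and they form a box by Lemma~\ref{lem:relevant}(ii). Each has norm at least $2$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

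We prove Theorem~\ref{thm:general} for all pairs satisfying (H), with any number of boundary components. This generality is needed in order to pass to coverings.

\subsection{Two inequalities}

\begin{lemma}\label{lem:ineq}
Suppose that $(X,\ell)$ satisfies {\rm(H)} and that $\Delta(X)=0$.
\begin{description}
\item[(i)] If $\Lambda(X,\ell)$ has a relevant vector of norm $k\ge2$ with $k\not\equiv0\bmod4$, then $b(X)\ge2k$.
\item[(ii)] If $v_1,\dots,v_s$, $s\ge1$, is a box in the reduced part of $\Lambda(X,\ell)$ whose classes are linearly independent modulo $D(X,\ell)$, then
\[b(X)>1+2\sum_{i=1}^s(|v_i|^2-1).\]
\end{description}
\end{lemma}

\begin{proof}
Let $a=w_1(\ell)$. If $N\ge b(X)$, there are classes $\gamma_1,\dots,\gamma_N$ which span $H_1(X;\Z/2)$ and satisfy $\la a,\gamma_i\ra=1$. For such classes $\cH=\{a\}$.

(i) Let $c\in H^2(X;\ell)$ lift the relevant vector, and set $w=[c]_2+a^2$. The classes with the same reduction as $c$ form the coset $c+2H^2(X;\ell)$. So $P_j(a)=\emptyset$ for $j<k$, and $|P_k(a)|=|2T_\ell|$ is odd by \eqref{eq:card}. If $b(X)\le2k-1$, this contradicts Proposition~\ref{prop:count} with $s=0$ and $N=2k-1$.

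(ii) By independence there are $S_1,\dots,S_s\in H_2(\check X;\Z)$ with $\la v_i,S_j\ra\equiv\delta_{ij}\bmod2$. Replace $X$ by $X\#\overline{\CP}{}^2$. This preserves (H), $\Delta$ and $b$, and adds a unit vector $e$ to the lattice. Let $c$ lift $e+\sum v_i$, and set
\[w=[c]_2+a^2,\qquad k=1+\sum|v_i|^2,\qquad N=2k-1-2s=1+2\sum(|v_i|^2-1).\]
Then $N\ge3$, and $w$ is non-zero on the exceptional sphere. This sphere lifts to $\check X$. Adding multiples of a lift to the $S_j$, we arrange that $\la c,S_j\ra=2$ for all $j$. In particular $\la w,S_j\ra=0$.

Because the $v_i$ form a box, $P_j(a)=\emptyset$ for $j<k$, and $\bar P_k(a)$ is represented by the $2^s$ vectors
\[c_J=c-2\sum_{i\in J}v_i,\qquad J\subset\{1,\dots,s\}.\]
The number $\frac12\la c_J,S_j\ra$ is odd exactly when $j\notin J$. If $b(X)\le N$ we can take $\cH=\{a\}$, and then $\rho\equiv|2T_\ell|\equiv1\bmod2$. This contradicts Proposition~\ref{prop:count}.
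\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\emph{Part (ii).} By Lemma~\ref{lem:surgery} we may assume $\Delta(X)=0$, so that $b:=b(X)=m+1$. Suppose that the reduced part has rank greater than $R(b,2^{b+1}b)$. By Lemmas~\ref{lem:D} and~\ref{lem:box} it contains a box which is independent modulo $D(X,\ell)$ and satisfies $\sum(|v_i|^2-1)\ge b$. This contradicts Lemma~\ref{lem:ineq}(ii).

\medskip\noindent\emph{Part (iii).} If $Q_{X,\ell}$ were not standard, Lemma~\ref{lem:covers} would give pairs satisfying (H) with a fixed value of $m$ and with reduced parts of arbitrarily large rank. This contradicts (ii).

\medskip\noindent\emph{Part (i).} Again we may assume $\Delta(X)=0$ and $b(X)=m+1$. Lemma~\ref{lem:ineq}(i) gives $m\ge2k-1$. It remains to exclude the case $k\le3$, $b(X)=2k$.

Let $a$ and $w$ be as in the proof of Lemma~\ref{lem:ineq}(i), so that $|P_k(a)|$ is odd. Let $a'\in H^1(X;\Z/2)$ be different from $0$ and $a$. The kernel of $a+a'$ in $H_1(X;\Z/2)$ has dimension $2k-1$, and $a$ does not vanish on it. So it has a basis $\gamma_1,\dots,\gamma_{2k-1}$ with $\la a,\gamma_i\ra=1$ for all $i$. For this basis $\cH=\{a,a'\}$. Since $k\le3$, no $j$ with $0<j<k$ is congruent to $k$ mod~$4$. Thus Proposition~\ref{prop:count} applies with $s=0$ and shows that $|P_k(a')|$ is odd.

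It follows that, for every non-zero $a'$, we have $b^+(X;\ell_{a'})=0$. Then $b_1(X;\ell_{a'})=0$ by \eqref{eq:Delta}, and $T_{\ell_{a'}}$ has no element of order $4$ by \eqref{eq:card}. If $x,y$ are distinct non-zero classes in $H^1(X;\Z/2)$, Lemma~\ref{lem:cup} applied to $a'=x+y$ now gives $xy\ne0$.

Since $b_1(X)=1+b^+(X)>0$, there is a primitive class $\phi\in H^1(X;\Z)$. By Lemma~\ref{lem:finite} the corresponding group $H_1(X_\infty;\Z/2)$ is finite. By (iii), $\Lambda(X,\ell)$ is standard. But all relevant vectors of a standard lattice have norm $1$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $\delta_0=0$, so that $(X,\ell)$ satisfies (H). By Lemma~\ref{lem:relevant}(iii) and Theorem~\ref{thm:general}(i) we have $\tau(X)+b^+(X)\ge4$. So \eqref{eq:range} forces $\tau(X)=0$.

By Lemma~\ref{lem:surgery} we may assume in addition that $b_1(X;\ell)=0$. Since $\tau(X)=0$, every $x\in H^1(X;\Z/2)$ lifts to an integral class, and hence $x^2=0$. In particular $a=w_1(\ell)$ is the reduction of a primitive class $\phi$. By Lemma~\ref{lem:cup},
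\[\bar\phi x=x(x+a)\ne0\quad\text{for all }x\ne0,\bar\phi.\]
By Lemma~\ref{lem:finite} and Theorem~\ref{thm:general}(iii), $Q_{X,\ell}$ is standard, contrary to the hypothesis.\qed

\end{document}
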